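\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Kashaev Equation and Strong Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Leaf proved that a coherent solution of the Kashaev equation on $\Z^3$ extends to a solution of the K-hexahedron equations, provided that a certain binomial is nonzero on every unit square. We show that this can fail when a single binomial vanishes, and we characterize the extendable solutions by explicit polynomial equations, with no nonvanishing hypothesis. There is one equation for each finite set of lattice points, and Leaf's equations are those of the one-point sets. If $m$ binomials vanish, then sets of at most $m+1$ points suffice. This bound is sharp for every $m$, and no criterion of bounded degree exists. Our equations also describe the closure of the set of nondegenerate coherent solutions among arrays with nonzero entries. Finally, we extend the criterion to all directed cubical complexes, and we determine which piles of quadrangulations are comfortable in the sense of Leaf.
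\end{abstract}

\section{Introduction}

The \emph{Kashaev equation} is a quartic relation among eight numbers placed at the corners of a cube. It governs the star-triangle transformation of the Ising model~\cite{Ka}. Up to signs, it is also the discrete CKP equation~\cite{BS} and the hyperdeterminantal relation among principal minors of a symmetric matrix~\cite{HS}. Imposed on every unit cube of $\Z^3$, it leaves a choice between two roots at each step. Kenyon and Pemantle~\cite{KP} removed this ambiguity by adjoining, for each unit square $S$, a square root of the binomial $L_S$ formed from the two diagonals of $S$. The resulting system, a specialization of their hexahedron recurrence, is called the \emph{K-hexahedron equations} in~\cite{Le}.

Leaf asked which solutions of the Kashaev equation extend to solutions of this system. He found a necessary condition, \emph{coherence}, consisting of one equation at each lattice point. His main theorem \cite[Theorem~2.22]{Le} states that coherence is also sufficient for arrays in which all entries and all binomials $L_S$ are nonzero. The K-hexahedron equations themselves allow $L_S=0$, so this leaves the set of extendable arrays undetermined. We know of no later work on the remaining case.

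Our main result (Theorem~\ref{main}) determines this set. We attach a polynomial equation to every finite subset $U\subset\Z^3$, and call a solution of the Kashaev equation \emph{strongly coherent} if it satisfies all of them. A solution extends if and only if it is strongly coherent. Both the binomials and the entries are allowed to vanish.

We then ask how many of these equations are needed. If the squares with $L_S=0$ form clusters of size at most $m$, then the sets with $|U|\le m+1$ suffice (Theorem~\ref{clusters}); Leaf's theorem is the case $m=0$. The bound cannot be lowered for any $m$ (Theorem~\ref{sharp}). In particular, a coherent solution with just one vanishing binomial need not extend. The same examples show that no other choice of equations gives a criterion of bounded degree.

As an application, we show that among arrays with nonzero entries, the strongly coherent solutions are exactly the limits of Leaf's nondegenerate solutions. They are also exactly the arrays obeying all algebraic consequences of the positive Kashaev recurrence, and, up to scale, exactly the arrays of nested principal minors of symmetric matrices (Theorem~\ref{closure}).

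For cubical complexes, Leaf's theorem requires a further hypothesis, that the complex be \emph{comfortable}. Our criterion holds without it (Theorem~\ref{complexes}). We also characterize the comfortable complexes among those built from piles of quadrangulations (Theorem~\ref{comfortable}).

The reduction of the extension problem to linear algebra over $\F_2$ goes back to \cite[Section~7]{Le}, where signs are propagated from generic initial data. Cycle spaces play a similar role in recovering a symmetric matrix from its principal minors~\cite{UBMR}. Here we solve the equations on each cube separately and compute the obstruction to gluing, which requires no genericity.

The following table shows where to find each topic.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Statements & Proofs\\ \hline
Extension criteria in $\Z^3$ & Section~\ref{s:lattice} & Section~\ref{s:proofs}\\ \hline
Sharpness of the criteria & Section~\ref{s:lattice} & Section~\ref{s:sharp}\\ \hline
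Principal minors and closure & Section~\ref{s:minors} & Section~\ref{s:matrixproofs}\\ \hline
Cubical complexes & Section~\ref{s:complexes} & Section~\ref{s:proofs}\\ \hline
\end{tabular}
\end{center}

\section{Strong coherence in $\Z^3$}\label{s:lattice}

In this section, we recall the equations of~\cite{KP,Le}, define strong coherence, and state our main results (Theorems~\ref{main}--\ref{sharp}). Squares and cubes are always unit squares and unit cubes. We write $\x=(x_v)$ for an array indexed by vertices, and $\y=(y_S)$ for an array indexed by squares.

\begin{Definition}\label{notation}
For a square $S$ with vertices $a,b,c,d$ in cyclic order, put $L_S=x_ax_c+x_bx_d$. We call $S$ \emph{vanishing} if $L_S=0$.

Let $C=v+[0,1]^3$ be a cube, with \emph{bottom} vertex $v$ and \emph{top} vertex $v+(1,1,1)$. Within $C$, we abbreviate $x_0=x_v$, $x_1=x_{v+e_1}$, $x_{12}=x_{v+e_1+e_2}$, and so on. Let $S_r\ni v$ and $S_r'=S_r+e_r$ be the \emph{lower} and \emph{upper} faces perpendicular to $e_r$, and write $y_r=y_{S_r}$, $y_r'=y_{S_r'}$. For $\{r,s,t\}=\{1,2,3\}$, put
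\[
P_r^C=\tfrac12\,(x_0x_{123}+x_rx_{st}-x_sx_{rt}-x_tx_{rs}).
\]
For a vertex $w$ of $C$, let $d_w$ be the product of the entries at $w$ and at the opposite vertex. If $a,b,c$ are the neighbors of $w$ in $C$, put
\[
K_w^C=\tfrac12\,x_w(d_w-d_a-d_b-d_c)-x_ax_bx_c .
\]
Finally, let $\eps_w^C=1$ if $w$ is the top or bottom vertex, and $\eps_w^C=-1$ otherwise. We omit the superscript when $C$ is clear.
\end{Definition}

\begin{Definition}[\cite{KP,Le}]
The polynomial $K^C=4\big(P_r^2-L_{S_r}L_{S_r'}\big)$ does not depend on $r$. The \emph{Kashaev equation} requires $K^C=0$ for all cubes $C$. A solution is \emph{coherent} if
\begin{equation}\label{leaf}
\prod_{C\ni w}K_w^C=\prod_{S\ni w}L_S\qquad\text{for all }w\in\Z^3.
\end{equation}
A pair $(\x,\y)$, with all $x_w\ne0$, satisfies the \emph{K-hexahedron equations} if $y_S^2=L_S$ for all squares $S$ and
\begin{equation}\label{khex}
x_0y_r'=y_sy_t+x_ry_r\quad(r=1,2,3),\qquad y_1y_2y_3=K_v^C
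\end{equation}
for every cube $C$ with bottom vertex $v$. The last equation is linear in $x_{123}$, with coefficient $x_0^2/2$.
\end{Definition}

In order to allow zero entries, we use a more symmetric form of these equations.

\begin{Definition}\label{completeddef}
A set $G$ of faces of a cube $C$ is \emph{balanced} if the three numbers $|G\cap\{S_r,S_r'\}|$ have the same parity. In the odd case, $G$ consists of the three faces at a vertex $w$, and we put $W^C(G)=\eps_w^CK_w^C$. In the even case, $G$ is a union of pairs $\{S_r,S_r'\}$, and $W^C(G)$ is the product of the corresponding $P_r^C$. In particular, $W^C(\varnothing)=1$. The \emph{completed K-hexahedron equations} are
\begin{equation}\label{completed}
y_S^2=L_S,\qquad \prod_{S\in G}y_S=W^C(G)
\end{equation}
for all squares $S$, all cubes $C$, and all balanced sets $G$ of faces of $C$. We say that $\x$ is \emph{extendable} if~\eqref{completed} holds for some $\y$.
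\end{Definition}

\begin{Proposition}\label{cube}
Consider arrays on the vertices and faces of a single cube.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If all vertex entries are nonzero, then \eqref{completed} is equivalent to the K-hexahedron equations.
\item[$(b)$] The solution set of \eqref{completed} is the closure in $\C^{14}$ of the solution set of the K-hexahedron equations.
\item[$(c)$] An array $\x\in\C^8$ is extendable if and only if $K^C=0$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
Up to rescaling the coordinates by roots of unity, the variety in part~(b) is the cone over the Lagrangian Grassmannian $\mathrm{LGr}(3,6)$. Its quadratic equations are listed in \cite[Section~3]{BDKS}. We will not use this identification.
\end{Remark}

\begin{Definition}
For a finite set $U\subset\Z^3$, let $\partial U$ be the set of squares having an odd number of vertices in $U$. Let $\partial_CU$ consist of those which are faces of $C$. This set is balanced, because two opposite faces partition the vertices of $C$. We say that $\x$ is \emph{coherent at $U$} if
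\begin{equation}\label{strong}
\prod_C W^C(\partial_CU)=\prod_{S\in\partial U}L_S .
\end{equation}
Only cubes meeting $U$ contribute, and both sides have degree $2|\partial U|\le24|U|$. A solution of the Kashaev equation is \emph{strongly coherent} if it is coherent at every finite set.
\end{Definition}

\begin{Example}
For $U=\{w\}$, six of the eight signs $\eps_w^C$ are negative, and \eqref{strong} becomes Leaf's equation~\eqref{leaf}. For $U=\{w,w'\}$ with $w'=w+e_1$, it becomes
\[
\prod_{C\cap U=\{w\}}K_w^C\prod_{C\cap U=\{w'\}}K_{w'}^C\prod_{C\supset U}P_1^C=\prod_{|S\cap U|=1}L_S ,
\]
with four factors in each product on the left, and sixteen on the right.
\end{Example}

We can now state the main theorem.

\begin{Theorem}\label{main}
An array $\x\in\C^{\Z^3}$ is extendable if and only if it is a strongly coherent solution of the Kashaev equation. In particular, an array $\x\in(\C^*)^{\Z^3}$ extends to a solution of the K-hexahedron equations if and only if it is a strongly coherent solution of the Kashaev equation.
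\end{Theorem}

A \emph{cluster} of $\x$ is a connected component of the union of its closed vanishing squares.

\begin{Theorem}\label{clusters}
Let $m\ge0$, and let $\x\in\C^{\Z^3}$ be a solution of the Kashaev equation in which each cluster has at most $m$ squares. Then $\x$ is extendable if and only if it is coherent at every set of at most $m+1$ points.
\end{Theorem}

For $m=0$ and nonzero entries, we recover \cite[Theorem~2.22(a)]{Le}. The next theorem shows that the bound $m+1$ is optimal. Its case $m=1$ shows that Leaf's nonvanishing hypothesis cannot be dropped on even one square.

\begin{Theorem}\label{sharp}
For every $m\ge1$, there is a coherent solution $\x\in(\C^*)^{\Z^3}$ of the Kashaev equation with exactly $m$ vanishing squares, such that
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\x$ is not extendable,
\item[$(b)$] $\x$ is coherent at every set of at most $m$ points,
\item[$(c)$] every polynomial of degree less than $m-1$ that vanishes on all extendable arrays in $(\C^*)^{\Z^3}$ vanishes at $\x$.
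\end{enumerate}
\end{Theorem}

\begin{Remark}
Consider the least $d$ such that relations of degree at most $d$, valid for all extendable arrays, decide extendability for arrays with at most $m$ vanishing squares. Theorems~\ref{clusters} and~\ref{sharp} give $m-1\le d\le24(m+1)$. Thus $d$ has order $m$; we have not determined its exact value.
\end{Remark}

One might hope to use only sets $U$ of a simple shape, such as boxes. This is also impossible. A \emph{corner} of a finite set $R\subset\{0\}\times\Z^2$ is a square of $\partial R$ lying in the plane $v_1=0$. We call a nonempty $R$ \emph{elementary} if no other nonempty finite subset of $\{0\}\times\Z^2$ has all of its corners among those of $R$.

\begin{Proposition}\label{shapes}
For every elementary set $R$, there is a solution $\x\in(\C^*)^{\Z^3}$ of the Kashaev equation that is coherent at every finite set except $R$. Every nonempty Young diagram $\{(0,j,k)\colon j\ge1,\ 1\le k\le\lambda_j\}$ is elementary.
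\end{Proposition}

We close this section with the full \emph{hexahedron recurrence} of~\cite{KP}. It involves nonzero numbers $x_w$ and $h_S$, and in our notation it reads
\begin{equation}\label{hex}
x_0h_rh_r'=h_1h_2h_3+x_rL_{S_r},\qquad 2K_v^C=h_1h_2h_3+\frac{L_{S_1}L_{S_2}L_{S_3}}{h_1h_2h_3}.
\end{equation}
Leaf's Theorem~2.16 characterizes the restrictions of those solutions that also satisfy $h_S^2=L_S$. For solutions of the Kashaev equation, this side condition can be removed.

\begin{Proposition}\label{fullhex}
A solution $\x\in(\C^*)^{\Z^3}$ of the Kashaev equation extends to a solution of~\eqref{hex} if and only if it is coherent and has no vanishing squares.
\end{Proposition}

\section{Strong coherence and principal minors of symmetric matrices}\label{s:minors}

It is well known that principal minors of symmetric matrices solve the Kashaev equation, with almost-principal minors as face variables \cite{BS,HS,KP2}. In this section, we identify exactly which solutions arise in this way.

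\begin{Definition}
Let $\Pi_r$ be the set of planes $v_r=c$ with $c\in\Z+\frac12$, and let $\Pi=\Pi_1\cup\Pi_2\cup\Pi_3$. For $v\in\Z^3$, let $I(v)\subset\Pi$ be the finite set of planes separating $v$ from the origin. Given a complex symmetric matrix $M$ with rows and columns indexed by $\Pi$, define $\x(M)$ by
\[
x_v(M)=\eta(v)\det M[I(v)],\qquad \eta(v)=(-1)^{v_1v_2+v_1v_3+v_2v_3}.
\]
Here $M[I]$ is the principal submatrix on $I$, and the empty determinant is $1$.
\end{Definition}

Recall that the \emph{positive Kashaev recurrence} asks for a positive solution of the Kashaev equation in which the top entry of each cube is the larger of the two roots. Equivalently, $K_v^C>0$ at each bottom vertex $v$.

\begin{Theorem}\label{closure}
For $\x\in(\C^*)^{\Z^3}$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\x$ is a strongly coherent solution of the Kashaev equation,
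\item[$(b)$] $\x$ is a scalar multiple of $\x(M)$ for some symmetric matrix $M$,
\item[$(c)$] $\x$ is a pointwise limit of coherent solutions with nonzero entries and no vanishing squares,
\item[$(d)$] $\x$ satisfies every polynomial equation that holds for all solutions of the positive Kashaev recurrence.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Oeding~\cite{Oe} proved that the vectors of \emph{all} principal minors of symmetric matrices are cut out by quartics. The array $\x(M)$ retains only the minors on the sets $I(v)$. By Theorem~\ref{sharp}(c), these admit no description of bounded degree.
\end{Remark}

\section{Strong coherence for cubical complexes}\label{s:complexes}

A \emph{directed cubical complex} is a $3$-dimensional cubical complex with a chosen top vertex in each cube. Definitions~\ref{notation}--\ref{completeddef}, apart from~\eqref{leaf}, involve one cube at a time, so they apply to any such complex. We do not assume that the complex is finite or that it embeds in $\mathbb{R}^3$.

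\begin{Definition}
A \emph{cycle} is a family $\Gamma=(\Gamma_C)$, where $\Gamma_C$ is a balanced set of faces of $C$ and is empty for all but finitely many $C$, such that each square $S$ belongs to an even number $2n_S$ of the sets~$\Gamma_C$.
\end{Definition}

\begin{Theorem}\label{complexes}
A complex-valued array on the vertices of a directed cubical complex is extendable if and only if it satisfies the Kashaev equation and
\begin{equation}\label{cycleeq}
\prod_CW^C(\Gamma_C)=\prod_SL_S^{\,n_S}\qquad\text{for every cycle }\Gamma.
\end{equation}
\end{Theorem}

We next recall the complexes studied in \cite[Sections~3 and~8]{Le}. A \emph{pile} $\mathbf T=(T_0,\dots,T_\ell)$ is a sequence of quadrangulations of a polygon in which consecutive terms differ by a flip. A flip removes an inner vertex of degree three and retiles the surrounding hexagon around a new vertex. The complex $\varkappa(\mathbf T)$ is obtained from $T_0$ by stacking one cube per flip, with the removed vertex at the bottom and the new vertex at the top. Its \emph{interior} vertices are those that are created and later removed.

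\begin{Definition}[{\cite[Definition~8.6]{Le}}]
Let $\mathbf t$ assign signs to the squares of $\varkappa(\mathbf T)$, with equal signs on opposite faces of each cube. Put $\psi(\mathbf t)_C=t_{S_1}t_{S_2}t_{S_3}$. The complex is \emph{comfortable} if the image of $\psi$ consists of all sign arrays $(u_C)$ such that $\prod_{C\ni w}u_C=1$ at every interior vertex $w$.
\end{Definition}

Leaf's extension theorem holds on comfortable complexes and fails on the others \cite[Theorems~8.10 and~8.11]{Le}. Joining the midpoints of opposite edges in each tile of $T_0$ produces a system of curves, called \emph{branches}. Leaf proved that $\varkappa(\mathbf T)$ is comfortable when the branches form a pseudoline arrangement, and gave one example that is not comfortable \cite[Propositions~8.8 and~8.9]{Le}.

For a set $\mathcal B$ of closed branches, let $U(\mathcal B)$ be the set of vertices of $T_0$ from which an edge path to the boundary crosses $\mathcal B$ an odd number of times. This parity does not depend on the path.

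\begin{Theorem}\label{comfortable}
The complex $\varkappa(\mathbf T)$ is comfortable if and only if, for each nonempty set $\mathcal B$ of closed branches of $T_0$, some vertex of $U(\mathcal B)$ is never removed. In particular, it is comfortable whenever there are no closed branches.
\end{Theorem}

\section{Proofs of the extension theorems}\label{s:proofs}

In this section, we prove Propositions~\ref{cube} and~\ref{fullhex} and Theorems~\ref{main}, \ref{clusters}, \ref{complexes}, and~\ref{comfortable}.

We begin with two identities on a cube. Let $ww'$ be an edge parallel to $e_r$, let $S\ni w$ and $S'\ni w'$ be the faces perpendicular to it, and put $\delta=-\eps_w\eps_{w'}$. Then
\begin{gather}
K_w=\delta x_wP_r-x_{w'}L_S,\label{id1}\\
K_w^2=\tfrac14x_w^2K^C+\prod_{w\in T\subset C}L_T,\label{id2}
\end{gather}
where $T$ runs over the three faces at $w$. The first follows from $x_{w'}L_S=x_wd_{w'}+x_ax_bx_c$, where $a,b,c$ are the neighbors of $w$. The second is \cite[Lemma~7.1]{Le}. In the course of the next proof, we will see that every solution of~\eqref{completed} satisfies
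\begin{equation}\label{edge}
\delta x_wy_{S'}-x_{w'}y_S=\eps_w\,y_Ty_{T'},
\end{equation}
where $T$ and $T'$ are the two faces containing the edge $ww'$.

\begin{proof}[Proof of Proposition~\ref{cube}]
Given $x_0\ne0$ and arbitrary $x_1,x_2,x_3,y_1,y_2,y_3$, the equations $y_r^2=L_{S_r}$ and~\eqref{khex} determine the other seven entries. This defines a map $\varphi\colon\C^*\times\C^6\to\C^{14}$. Let $H$ be the closure of its image. All entries of $\varphi(1,1,1,1,\sqrt2,\sqrt2,\sqrt2)$ are positive, so image points with no zero entry are dense in $H$.

At such a point, \eqref{id2} gives $K^C=0$, and \eqref{id1} gives $x_0P_r=y_r(y_sy_t+x_ry_r)$. Hence $y_ry_r'=P_r$ and $(y_r')^2=P_r^2/L_{S_r}=L_{S_r'}$. Applying~\eqref{id1} at both ends of an edge, we now get
\[
\frac{\eps_wK_w}{y_S}=\eps_w(\delta x_wy_{S'}-x_{w'}y_S)=\frac{\eps_{w'}K_{w'}}{y_{S'}} .
\]
Thus the equation $\eps_wK_w=\prod_{T\ni w}y_T$ spreads from the bottom vertex to all eight vertices, and \eqref{edge} follows. By continuity, \eqref{khex}, \eqref{completed}, and~\eqref{edge} hold throughout $H$.

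Next, let $\x$ satisfy $K^C=0$. We claim that $(\x,\y)\in H$ for some $\y$. If $x_0\ne0$, then \eqref{id2} lets us choose square roots $y_r$ of $L_{S_r}$ with $y_1y_2y_3=K_v$, and we apply $\varphi$. In general, $\x$ is a limit of solutions with $x_0\ne0$, because $x_0$ does not divide $K^C$. Their face entries are bounded, as $y_S^2=L_S$, so a subsequence converges in $H$.

Finally, let $(\x,\y)$ satisfy~\eqref{completed}. Then $P_r^2=L_{S_r}L_{S_r'}$, so $K^C=0$, and there is a point $(\x,\hat\y)\in H$. The pairs $(y_r,y_r')$ and $(\hat y_r,\hat y_r')$ have the same squares and the same product, so they differ by a common sign $t_r$. If some pair is $(0,0)$, its sign is arbitrary, and we arrange that $t_1t_2t_3=1$. Otherwise, choose a face with nonzero entry from each pair; these form a balanced set, which forces $t_1t_2t_3=1$. Such sign changes preserve the image of $\varphi$, so $(\x,\y)\in H$.

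Hence $H$ is the solution set of~\eqref{completed}. Every solution of the K-hexahedron equations lies in the image of $\varphi$, and all three statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexes}]
If $(\x,\y)$ satisfies~\eqref{completed}, then $\x$ satisfies the Kashaev equation, and both sides of~\eqref{cycleeq} equal $\prod_Sy_S^{2n_S}$.

Now let $\x$ be any solution of the Kashaev equation. By Proposition~\ref{cube}(c), we can choose a solution $\y^C$ of~\eqref{completed} on each cube separately. Also fix a square root $\ell_S$ of each $L_S$. The left-hand side of~\eqref{cycleeq} equals $\prod_C\prod_{S\in\Gamma_C}y_S^C$. In particular, if $\Gamma$ involves a vanishing square, then both sides are zero.

Let $E$ be the set of finitely supported families $(\Gamma_C)$ of balanced sets that involve no vanishing square. It is an $\F_2$-vector space under symmetric difference, and
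\begin{equation}\label{chi}
\chi(\Gamma)=\prod_C\prod_{S\in\Gamma_C}\frac{y_S^C}{\ell_S}
\end{equation}
is a homomorphism $E\to\{\pm1\}$, since each factor is a sign. Let $\beta(\Gamma)$ be the set of squares lying in an odd number of the $\Gamma_C$. Then $\beta$ is a linear map from $E$ to the space of finite sets of nonvanishing squares. Its kernel consists of the cycles in $E$, and for these \eqref{cycleeq} says that $\chi(\Gamma)=1$.

Assume that \eqref{cycleeq} holds for all cycles. Then $\chi$ factors through the image of $\beta$. A linear functional on a subspace extends to the whole space, so there are signs $t_S$ with $\chi(\Gamma)=\prod_{S\in\beta(\Gamma)}t_S$ for all $\Gamma\in E$. Put $y_S=t_S\ell_S$ on nonvanishing squares, and $y_S=0$ on the others. If $G$ is a balanced set of nonvanishing faces of $C$, then the family with the single nonempty term $\Gamma_C=G$ gives
\[
\prod_{S\in G}y_S=\prod_{S\in G}y_S^C=W^C(G).
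\]
If $G$ contains a vanishing face, then all three expressions are zero. Thus $(\x,\y)$ satisfies~\eqref{completed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each square of $\Z^3$ lies in exactly two cubes. Hence a cycle is the same as a finite set $\Gamma$ of squares whose restriction to each cube is balanced. By Theorem~\ref{complexes}, it suffices to show that every such $\Gamma$ equals $\partial U$ for a finite set $U$.

In the Laurent polynomial ring $\F_2[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$, let $\gamma_r$ be the sum of the monomials $z^v$ over the lowest vertices $v$ of the squares in $\Gamma$ perpendicular to $e_r$. Put $D_r=1+z_r^{-1}$. The coefficient of $z^v$ in $D_r\gamma_r$ is the parity of $|\Gamma\cap\{S_r,S_r'\}|$ in the cube with bottom vertex $v$. Therefore
\[
D_1\gamma_1=D_2\gamma_2=D_3\gamma_3 .
\]
The ring has unique factorization, and the $D_r$ are pairwise coprime. So this common value is $D_1D_2D_3\sum_{v\in U}z^v$ for a finite set $U$. Then $\gamma_r=D_sD_t\sum_{v\in U}z^v$, which says that $\Gamma=\partial U$.

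The second assertion of the theorem follows from Proposition~\ref{cube}(a).
\end{proof}

\begin{Remark}\label{admissible}
Let $\x$ solve the Kashaev equation on $\Z^3$. Call a finite set $U$ \emph{admissible} if every vanishing square has an even number of vertices in $U$. The proof of Theorem~\ref{complexes} shows that $\x$ is coherent at every non-admissible set. It is coherent at an admissible set $U$ exactly when $\chi(\partial U)=1$. Since $\partial$ is linear, coherence at two admissible sets implies coherence at their symmetric difference, which is again admissible.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{clusters}]
Every admissible set is a disjoint union of minimal nonempty admissible sets. By Theorem~\ref{main} and Remark~\ref{admissible}, it suffices to show that a minimal one, $U$, has at most $m+1$ points. A point lying on no vanishing square is admissible by itself, and the intersection of $U$ with a cluster is admissible. So $U$ is a single point or lies in one cluster. In the latter case, assign to each point of $U$ its incidence vector with the squares of the cluster. These vectors form a minimal linearly dependent family in an $\F_2$-space of dimension at most $m$. Hence $|U|\le m+1$.
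\end{proof}

\begin{proof}[Proof of Proposition~\ref{fullhex}]
If $\x$ is coherent and has no vanishing squares, then Theorem~\ref{clusters} provides a solution $\y$ of~\eqref{completed}, and $h_S=y_S$ satisfies~\eqref{hex}.

Conversely, assume~\eqref{hex}. On a given cube, write $h=h_1h_2h_3$ and $D=L_{S_1}L_{S_2}L_{S_3}$. By~\eqref{id2}, $(h+D/h)^2=4K_v^2=4D$, so $D=h^2$ and $K_v=h$. In particular, no square vanishes. By~\eqref{id1} and~\eqref{hex}, $h_rh_r'=P_r$. Any solution $\y^C$ of~\eqref{completed} on this cube therefore satisfies
\[
y_1y_2y_3=h_1h_2h_3,\qquad \frac{y_r'}{y_r}=\frac{L_{S_r'}}{P_r}=\frac{L_{S_r'}/h_r'}{h_r}.
\]
So $\eps_w^CK_w^C$ is a product over the three faces $S$ at $w$, in which a lower face contributes $h_S$ and an upper face contributes $L_S/h_S$. Each square is a lower face of one cube and an upper face of another. Multiplying over the eight cubes at $w$ gives~\eqref{leaf}.
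\end{proof}

\begin{proof}[Proof of Theorem~\ref{comfortable}]
Let $C_1,\dots,C_\ell$ be the cubes in order, with bottom vertices $b_1,\dots,b_\ell$. These vertices are the interior vertices together with the set $Q$ of removed vertices of $T_0$. Since $b_i$ lies in $C_i$ and in no later cube, the map
\[
\rho\colon(u_C)\longmapsto\Big(\prod_{C\ni b_i}u_C\Big)_{1\le i\le\ell}
\]
is a bijection of $\{\pm1\}^\ell$. A square containing $b_i$ is eventually removed. It therefore lies in one cube if it is a tile of $T_0$, and in two cubes otherwise. Writing $\psi(\mathbf t)_C$ as the product over the three faces of $C$ at $b_i$, we find that
\[
\rho(\psi(\mathbf t))_i=\prod_{S\in T_0,\ S\ni b_i}t_S .
\]
This is $1$ when $b_i$ is interior. The signs $t_S$ on the tiles of $T_0$ may be chosen freely. Thus $\varkappa(\mathbf T)$ is comfortable if and only if the incidence map from $\F_2^{\{\text{tiles of }T_0\}}$ to $\F_2^Q$ is onto. By duality, this means that no nonempty $U\subseteq Q$ meets every tile of $T_0$ in an even number of vertices.

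No boundary vertex is removed, so let $U$ be any set of inner vertices of $T_0$. Call an edge \emph{cut} if exactly one of its ends is in $U$. A tile meets $U$ evenly if and only if, in each pair of opposite edges, both or neither are cut. So $U$ meets all tiles evenly if and only if the cut edges are exactly those crossed by some set $\mathcal B$ of branches. Since no boundary edge is cut, this happens if and only if $U=U(\mathcal B)$ for a set $\mathcal B$ of closed branches. Moreover, $U(\mathcal B)$ is empty only when $\mathcal B$ is.
\end{proof}

\section{Proof of Theorem~\ref{closure}}\label{s:matrixproofs}

For a square $S$, let $o$ be its vertex nearest to the origin, and let $p,q\in\Pi$ be the two planes crossing it. Let $\mu_S(M)$ be the minor of $M$ with rows $(I(o),p)$ and columns $(I(o),q)$, where $I(o)$ is listed in the same order both times. If $S$ is parallel to $e_s$ and $e_t$, then the Desnanot--Jacobi identity gives
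\begin{equation}\label{dj}
L_S(\x(M))=(-1)^{o_s+o_t}\mu_S(M)^2 .
\end{equation}
The next lemma is a lattice form of the determinantal identities in~\cite{BS,KP2}. We include a proof in order to account for the signs.

\begin{Lemma}\label{matrix}
There are fourth roots of unity $\theta_S$ such that, for every symmetric matrix $M$, the arrays $\x(M)$ and $\y(M)=(\theta_S\mu_S(M))$ satisfy~\eqref{completed}.
\end{Lemma}

\begin{proof}
First consider the octant $\Z_{\ge0}^3$, and assume that the principal minors of $M$ are nonzero. Let $(r,s,t)$ be a cyclic permutation of $(1,2,3)$. For the square $S$ perpendicular to $e_r$ with lowest vertex $v$, put $y_S=-\eta(v)\,\ii^{\,v_s-v_t}\mu_S$. Then $y_S^2=L_S$ by~\eqref{dj}. Fix a cube with bottom vertex $v$. Let $Z$ be the Schur complement of $M[I(v)]$ on the three planes crossing the cube, and put $\sigma_r=(-1)^{v_s+v_t}$. Then
\begin{gather*}
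x_r=\sigma_rx_0Z_{rr},\qquad x_{st}=-\sigma_rx_0(Z_{ss}Z_{tt}-Z_{st}^2),\qquad x_{123}=-x_0\det Z,\\
y_r=-\ii^{\,v_s-v_t}x_0Z_{st},\qquad y_r'=-\sigma_r\ii^{\,v_s-v_t}x_0(Z_{rr}Z_{st}-Z_{rs}Z_{rt}).
\end{gather*}
Thus $y_sy_t=\sigma_r\ii^{\,v_s-v_t}x_0^2Z_{rs}Z_{rt}$ and $K_v=-x_0^3Z_{12}Z_{13}Z_{23}=y_1y_2y_3$, which gives~\eqref{khex}.

Next we note that extendability is preserved when the entries on one lattice plane $v_r=a$ are multiplied by $\lambda^2\ne0$. Indeed, we can multiply $y_S$ by $\lambda^{k/2}$, where $k\in\{0,2,4\}$ is the number of vertices of $S$ on that plane.

Now let the entries of $M$ be algebraically independent over $\Q$, apart from symmetry. Fix $n$, restrict $M$ to the planes meeting $[-n,n]^3$, and put $u=(-n,-n,-n)$ and $J=I(u)$. With $A=M[J]$, write
\[
M=\begin{pmatrix}A&B\\B^T&D\end{pmatrix},\qquad
M'=\begin{pmatrix}-A^{-1}&A^{-1}B\\B^TA^{-1}&D-B^TA^{-1}B\end{pmatrix}.
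\]
The symmetric matrix $M'$ is the principal pivot transform of $M$ on $J$, with the rows in $J$ negated. By Tucker's formula (\cite{Tu}; see also~\cite{BH}),
\[
\det M'[I]=(-1)^{|I\cap J|}\det M[I\mathbin{\triangle}J]\big/\det A .
\]
The planes separating $v$ from $u$ form the set $I(v)\mathbin{\triangle}J$, and $\eta(v-u)/\eta(v)$ is constant. Hence, on $[-n,n]^3$, the array $\x(M)$ is a translate of the octant array of $M'$, multiplied by a nonzero factor of the form $c_1(v_1)c_2(v_2)c_3(v_3)$. So it is extendable on this box. As $n$ is arbitrary, $\x(M)$ is strongly coherent, and it is extendable on $\Z^3$ by Theorem~\ref{main}.

By~\eqref{dj}, an extension has the form $y_S=\theta_S\mu_S(M)$ with $\theta_S^4=1$. With these $\theta_S$, the equations~\eqref{completed} are polynomial relations over $\Q(\ii)$ among algebraically independent numbers. They therefore hold for every symmetric matrix.
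\end{proof}

\begin{Lemma}\label{realize}
On the three coordinate planes, prescribe nonzero numbers $x_v$ with $x_{(0,0,0)}=1$, and numbers $y_S$ with $y_S^2=L_S$. Then $\x(M)$ and $\y(M)$ take these values for some symmetric matrix $M$.
\end{Lemma}

\begin{proof}
Put $M_{pq}=0$ for distinct parallel planes $p,q$, and choose the diagonal entries to match the values on the axes. The remaining entries $M_{pq}$ correspond bijectively to the squares $S$ in the coordinate planes, where $S$ is crossed by $p$ and $q$. We choose them in order of the distance from $S$ to the origin. The minor $\mu_S$ equals $\det M[I(o)]\,M_{pq}$ plus a polynomial in earlier entries, and $\det M[I(o)]=\pm x_o\ne0$ by induction. So we can achieve $\theta_S\mu_S=y_S$. The values at three vertices of $S$ are already correct, and $y_S^2=L_S$ then determines the value at the vertex opposite $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
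(a)$\Rightarrow$(b). Rescale so that $x_{(0,0,0)}=1$, and choose an extension $\y$. By Lemmas~\ref{matrix} and~\ref{realize}, there is a solution $(\x(M),\y(M))$ of~\eqref{completed} that agrees with $(\x,\y)$ on the coordinate planes. We show that they agree on each cube, by induction on its distance from the origin. Let $o$ be its nearest vertex. The three faces at $o$ lie in coordinate planes or in nearer cubes, so the solutions agree on these faces and their vertices. As $x_o\ne0$, the equation $\eps_oK_o=\prod_{S\ni o}y_S$ determines the eighth vertex entry, and \eqref{edge} determines the other three face entries.

(b)$\Rightarrow$(c). Approximate $M$ entrywise by symmetric matrices with algebraically independent entries, and apply Lemma~\ref{matrix} and~\eqref{dj}.

(c)$\Rightarrow$(a). The approximating arrays are strongly coherent by Theorems~\ref{clusters} and~\ref{main}, and polynomial equations pass to the limit.

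(d)$\Rightarrow$(a). A solution of the positive Kashaev recurrence extends by $y_S=\sqrt{L_S}>0$; see~\cite{KP} or \cite[Propositions~2.13 and~2.19]{Le}. So it satisfies the Kashaev equation and all of the equations~\eqref{strong}.

(a)$\Rightarrow$(d). Let $F$ vanish on all solutions of the positive recurrence, and let $B$ be a box containing the points that index its variables. Given a solution of the K-hexahedron equations on $B$, let $\xi$ list the vertex entries on the three edges of $B$ through its bottom corner, and the face entries on the three sides through that corner. The equations express every vertex entry in $B$ as a rational function of $\xi$, dividing only by vertex entries. By Theorem~\ref{main}, it suffices to show that the resulting rational function $F(\xi)$ is identically zero.

Take $\xi$ real and close to the point with all vertex entries $1$ and all face entries $\sqrt2$. The entries on the three sides are then positive, and applying the map $\varphi$ cube by cube gives a positive solution on $B$. It extends to any larger box with the same bottom corner: choose positive values at the new vertices of the three sides, take positive square roots, and apply $\varphi$. Since \eqref{completed} is invariant under $v\mapsto-v$, it also extends to any larger box with the same top corner. Alternating these steps gives a positive solution on $\Z^3$. There $K_v^C=y_1y_2y_3>0$, so the positive Kashaev recurrence holds. Thus $F(\xi)$ vanishes on a nonempty open set of real points, and so identically.
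\end{proof}

\section{Proofs of Theorem~\ref{sharp} and Proposition~\ref{shapes}}\label{s:sharp}

Both constructions glue two extendable arrays along a plane on which their vertex entries agree but some of their face entries have opposite signs. To a sequence $(N_i)_{i\in\Z}$ of symmetric matrices indexed by $\Pi_2\cup\Pi_3$, we associate the array
\begin{equation}\label{seq}
x_v=\eta(v)\tau_v,\qquad \tau_{(i,j,k)}=\det N_i[I(0,j,k)].
\end{equation}
Up to sign, $L_S$ is the difference of the two diagonal products of $\tau$ on $S$. We call the sequence a \emph{chain} if each difference $N_{i+1}-N_i$ has the form $\pm uu^T$ for a complex vector $u$.

\begin{Lemma}\label{chain}
The array of a chain equals $\x(M)$ for a symmetric matrix $M$ whose block on $\Pi_2\cup\Pi_3$ is $N_0$.
\end{Lemma}

\begin{proof}
Take $M=\left(\begin{smallmatrix}\Id&V^T\\V&N_0\end{smallmatrix}\right)$. For the plane in $\Pi_1$ between consecutive integers $i$ and $i'$, where $|i'|=|i|+1$, let the corresponding column of $V$ be a vector $u$ with $uu^T=N_i-N_{i'}$. The Schur complement of $M[I(i,0,0)]$, restricted to $\Pi_2\cup\Pi_3$, is then $N_i$.
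\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{The construction.} Let $p$ be the plane $v_3=\frac12$, and let $\Pi_2^+$ consist of the planes $v_2=c$ in $\Pi_2$ with $c>0$. Choose a symmetric matrix $N$ and vectors $f,g$, all indexed by $\Pi_2\cup\Pi_3$, such that
\[
f_p=0,\qquad N_{pq}=0\quad\text{for }q\in\Pi_3\setminus\{p\},
\]
and such that the remaining entries are algebraically independent over $\Q$. For a symmetric matrix $A$, let $A^*$ be obtained by negating $A_{pq}$ and $A_{qp}$ for all $q\in\Pi_2^+$. Let $\x$ be the array~\eqref{seq} of the sequence
\[
N_i=\begin{cases}
N+i\,gg^T& i<0,\\
N& 0\le i\le m,\ i\text{ even},\\
N+ff^T& 0\le i\le m,\ i\text{ odd},\\
N_m^*+(i-m)\,gg^T& i>m.
\end{cases}
\]
For $0\le i\le m$ and $I=I(0,j,k)$, we have
\begin{equation}\label{same}
N_i^*-N_i=N^*-N,\qquad \det N_i^*[I]=\det N_i[I].
\end{equation}
The first equality holds because $f_p=0$. For the second, the two submatrices are equal unless $j,k>0$, and in that case they differ by negating row $p$ and column $p$.

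Replacing $N_m^*$ by $N_m$ in the last line of the definition gives a chain; call its array $\x^-$. Replacing $N$ by $N^*$ in the first three lines, and keeping the terms with $i>m$, also gives a chain; call its array $\x^+$. Both arrays are extendable by Lemmas~\ref{chain} and~\ref{matrix}. By~\eqref{same},
\begin{equation}\label{halves}
\x=\x^-\ \text{ for }v_1\le m,\qquad \x=\x^+\ \text{ for }v_1\ge0 .
\end{equation}
In particular, $\x$ satisfies the Kashaev equation.

\emph{The vanishing squares.} Each $x_v$ and each $L_S$ is a polynomial over $\Q$ in the independent parameters, so it is nonzero if it has a nonzero specialization. Setting $N=\Id$ and $f=g=0$ shows that $x_v\ne0$. Write $\mathbf 1_q$ for a coordinate vector, and put $E_{qq'}=\mathbf 1_q\mathbf 1_{q'}^T+\mathbf 1_{q'}\mathbf 1_q^T$. There are three kinds of squares.
\begin{itemize}
\item Suppose that $S$ is crossed by $q\in\Pi_2$ and $q'\in\Pi_3$. Set $N=\Id+E_{qq'}$ and $f=g=0$. Then $\tau$ takes the values $1,1,1,0$ on $S$, so $L_S\ne0$.
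\item Suppose that $S$ is crossed by the plane $v_1=i+\frac12$ and by $q\in\Pi_2\cup\Pi_3$, where $q\ne p$ if $0\le i<m$. Set $N=\Id$. Set $(f,g)=(\mathbf 1_q,0)$ if $0\le i<m$, and $(f,g)=(0,\mathbf 1_q)$ otherwise. Then $\tau=1$ at the two vertices of $S$ on the same side of $q$ as the origin, and its values at the other two differ by $1$. So $L_S\ne0$.
\item The remaining squares are $S=[i,i+1]\times\{j\}\times[0,1]$ with $0\le i<m$. If $j\ne0$, choose $q\in I(0,j,0)$, and set $N=\Id+E_{pq}$ and $f=\mathbf 1_q$. The values of $\tau$ on the two edges parallel to $e_3$ are $(1,0)$ and $(2,1)$, so $L_S\ne0$. If $j=0$, then without specializing, both edges carry the values $(1,N_{pp})$, so $L_S=0$.
\end{itemize}
Thus the vanishing squares are exactly the $m$ squares of the strip $[0,m]\times\{0\}\times[0,1]$.

\emph{Proof of $(a)$.} The set $U=\{(i,0,0)\colon0\le i\le m\}$ is admissible, so the right-hand side of~\eqref{strong} is nonzero. This equation involves only entries in the box $[-1,m+1]\times[-1,1]^2$. There $\x$ and $\x^-$ differ only at $z=(m+1,1,1)$. The difference is $\pm4N_{pq}g_pg_q\ne0$, where $q$ is the plane $v_2=\frac12$. The entry $x_z$ occurs in just one factor of~\eqref{strong}, namely $K_{(m,0,0)}^C$ for $C=[m,m+1]\times[0,1]^2$. It occurs there linearly, with nonzero coefficient. Since the equation holds for $\x^-$, it fails for $\x$.

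\emph{Proof of $(b)$.} By Remark~\ref{admissible}, we need only consider admissible sets $U$ with $|U|\le m$. Such a set meets the $m+1$ disjoint pairs $\{(i,0,0),(i,0,1)\}$, $0\le i\le m$, with the same parity. It misses one of them, so this parity is even. Hence each slice $U\cap\{v_1=i\}$ is admissible. Coherence at this slice involves only the planes $v_1=i-1,i,i+1$. Since $m\ge1$, \eqref{halves} shows that $\x$ agrees with $\x^-$ on all three or with $\x^+$ on all three. So $\x$ is coherent at each slice, and therefore at $U$. In particular, $\x$ is coherent.

\emph{Proof of $(c)$.} Let $u$ be the vector with $u_q=N_{pq}$ for $q\in\Pi_2^+$ and $u_q=0$ otherwise, and put $u_\pm=\mathbf 1_p\pm u$. Then $N^*-N=u_-u_-^T-u_+u_+^T$. For $1\le a\le m-1$ we have $N_{a+1}=N_{a-1}$, so
\[
\dots,\ N_{a-2},\ N_{a-1},\ \ N_{a-1}-u_+u_+^T,\ \ N_{a+1}^*,\ \dots,\ N_m^*,\ N_{m+1},\ \dots
\]
is a chain. By~\eqref{same}, its array $\x^{(a)}$ agrees with $\x$ off the plane $v_1=a$.

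Let $F$ have degree less than $m-1$ and vanish on all extendable arrays with nonzero entries. By Lemma~\ref{matrix} and continuity, $F$ vanishes on every $\x(M)$, and so on each $\x^{(a)}$. We saw in the proof of Lemma~\ref{matrix} that rescaling a plane preserves extendability. We may therefore pass to a component of $F$ that is homogeneous in the variables of each plane $v_1=a$ separately. Its degree is less than $m-1$, so for some $a\in\{1,\dots,m-1\}$ it involves no variable from the plane $v_1=a$. Hence $F(\x)=F(\x^{(a)})=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shapes}]
On the plane $v_1=0$, let $\tau_v=\pm1$ take one value on $R$ and the other off $R$, with $\tau_{(0,0,0)}=1$. For $x_v=\eta(v)\tau_v$, the nonvanishing squares of this plane are exactly the corners of $R$. Choose two systems of square roots $\y,\tilde\y$ of the $L_S$ on this plane that differ at exactly one corner. Extend the data arbitrarily to the other two coordinate planes, and apply Lemma~\ref{realize}. The blocks on $\Pi_2\cup\Pi_3$ are matrices $N$ and $\tilde N$ that realize $\y$ and $\tilde\y$ on the plane $v_1=0$.

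For $v_1\le0$, let $\x$ be the array of the chain with $N_i=N+gg^T$ for $i<0$ and $N_i=N$ for $i\ge0$. For $v_1\ge0$, use the chain with $N_i=\tilde N$ for $i\le0$ and $N_i=\tilde N+gg^T$ for $i>0$. Here the entries of $g$ are algebraically independent over the field generated by the entries of $N$ and $\tilde N$. Then $\x$ solves the Kashaev equation, and setting $g=0$ shows that its entries are nonzero.

Let $S$ lie between the planes $v_1=0$ and $v_1=\pm1$, and be crossed by $q\in\Pi_2\cup\Pi_3$. For the matrix of Lemma~\ref{chain}, the minor $\mu_S$ is a linear form in $g$ in which $g_q$ has a nonzero coefficient, since $\tau_o\ne0$. So $S$ is nonvanishing. All other squares parallel to $e_1$ vanish, since $\tau$ does not depend on $v_1$ there.

Let $U$ be admissible, and view its slices $U_i=U\cap\{v_1=i\}$ as subsets of $\Z^2$. For $i\ge1$, the finite set $U_i\mathbin{\triangle}U_{i+1}$ contains both ends or neither end of each edge of $\Z^2$, so it is empty. As $U$ is finite, $U_i=\varnothing$ for $i\ge1$, and likewise for $i\le-1$. The corners of $U$ are among those of $R$, so $U=\varnothing$ or $U=R$. To evaluate~\eqref{chi} on $\partial R$, use the extensions of the two halves given by Lemma~\ref{matrix}. They disagree on exactly one square of $\partial R$, so $\chi(\partial R)=-1$. The first assertion now follows from Remark~\ref{admissible}.

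Finally, a finite subset of $\{0\}\times\Z^2$ is determined by its corners, and it has an even number of corners in each row and each column of squares. For a Young diagram, each row and column contains zero or two corners, and these pairs link all of the corners into one closed polygon. So no proper nonempty subset of its corners satisfies the parity condition, and the diagram is elementary.
\end{proof}

\end{document}
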